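\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{ytableau}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\sg{\mathfrak{g}}
\newcommand\tgq{\widetilde{gq}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\ee{\mathbf{e}}
\newcommand\bb{\mathbf{b}}
\newcommand\res[1]{\langle #1\rangle}

\title[Pfaffian formula for shifted skew shapes]{Pfaffian formula for refined dual stable Grothendieck polynomials of shifted skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

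\begin{abstract}
Kim, and independently Amanov and Yeliussizov, proved a Jacobi--Trudi formula for refined dual stable Grothendieck polynomials, which enumerate reverse plane partitions of a skew shape. We extend this formula to all shifted skew shapes, with row flags and four sequences of parameters. The determinant becomes a Pfaffian. The formula holds under one relation on the parameters, which is void for shapes with at most two diagonal cells. We also prove that for nondegenerate parameters this relation is necessary for the existence of a Pfaffian formula, whatever its entries are. As a special case we obtain a refinement of the skew dual $K$-theoretic Schur $Q$-functions, together with a J\'ozefiak--Pragacz type formula for it.
\end{abstract}

\maketitle

\section{Introduction}

Lam and Pylyavskyy \cite{LP} described the \emph{dual stable Grothendieck polynomials} as generating functions for reverse plane partitions, where a letter is counted once for each column containing it. Galashin, Grinberg, and Liu \cite{GGL} gave a weight $t_i$ to each repetition of a letter between rows $i$ and $i+1$, and obtained the \emph{refined dual stable Grothendieck polynomials} $\widetilde g_\lm(x;t)$. Kim \cite{Kim1} and Amanov and Yeliussizov \cite{AY} proved Grinberg's conjecture that, for $\ell(\lambda')\le n$,
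\begin{equation}\label{eq:Kim}
\widetilde g_\lm(x;t)=\det\left(e_{\lambda'_i-\mu'_j-i+j}(x_1,x_2,\dots,t_{\mu'_j+1},\dots,t_{\lambda'_i-1})\right)_{1\le i,j\le n}.
\end{equation}
A dual form of \eqref{eq:Kim} was found by Kim \cite{Kim2}, who also added flags, and by Motegi and Scrimshaw \cite{MS}. Hwang, Jang, Kim, Song, and Song \cite{HJKSS} added a sequence of column parameters. Adilzhan and Yeliussizov \cite{AdY1,AdY2} obtained determinants for ribbon decompositions. All of these results concern ordinary skew shapes.

For shifted skew shapes the counterpart of the classical Jacobi--Trudi formula is the Pfaffian formula of J\'ozefiak and Pragacz \cite{JP} for skew Schur $Q$-functions; see also Stembridge \cite{Ste}. Nakagawa and Naruse \cite{NN} introduced the dual $K$-theoretic Schur $Q$-functions $gq_\lambda$, and Lewis and Marberg \cite{LM} proved a plane partition formula for $gq_\lm$. For straight shapes, Iwao \cite{Iwao} proved a generating function formula, and Brahma, Ikeda, Iwao, and Yang \cite{BIIY} proved a Pfaffian formula for the factorial version. These functions have a single $K$-theoretic parameter in place of the sequence $t$.

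Our main result extends \eqref{eq:Kim} to all shifted skew shapes. In a reverse plane partition of a shifted skew shape $\lm$, we give a cell $(i,j)$ with entry $k$ the weight $\xi+\eta$. Here $\xi=t_i$ if the lower neighbor of the cell also contains $k$, and $\xi=x_k$ otherwise; $\eta=s_{j-1}$ if the left neighbor also contains $k$, and $\eta=y_k$ otherwise. Let $\sg^{\alpha,\beta}_\lm$ be the resulting generating function, where the entries in row $i$ lie in the interval $(\alpha_i,\beta_i]$. Full definitions are in Section~\ref{sec:def}. Put $S_j=\prod_{b<j}(1+s_bz)$, $T_i=\prod_{b<i}(1-t_bz)$, and
\begin{equation}\label{eq:h}
h_i(j,k)=[z^{\lambda_i-\mu_j}]\ \frac{S_{\lambda_i+i-1}}{S_{\mu_j+j}}\cdot\frac{T_j}{T_i}\prod_{k<a\le\beta_i}\frac{1+y_az}{1-x_az}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\mu\subseteq\lambda$ be strict partitions with $\ell(\mu)=m$ and $\ell(\lambda)=n$. Let $\alpha$ and $\beta$ be weakly increasing sequences of $n$ nonnegative integers with $\alpha_i\le\beta_i$ for all $i$ and $\alpha_{m+1}=\dots=\alpha_n$. Suppose that
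\begin{equation}\label{eq:hyp}
(t_i+s_i)(x_k-y_k-t_i+s_i)=0\qquad\text{for } m+2\le i\le n-1,\quad \alpha_n<k\le\beta_n.
\end{equation}
Then
\[
\sg^{\alpha,\beta}_\lm=\Pf\begin{pmatrix}A&B\\-B^T&0\end{pmatrix},
\]
where $A$ and $B$ are as follows. Let $M\in\{m,m+1\}$ have the parity of $n$. The columns of $B$ are $(h_i(j,\alpha_j))_{1\le i\le n}$ for $j=M,M-1,\dots,1$, in this order. If $n=m$, then $A=0$. Otherwise
\[
A_{ij}=\sum_{b=1}^{L}\bigl(h_i(u_{b-1})h_j(u_b)-h_i(u_b)h_j(u_{b-1})\bigr),\qquad 1\le i,j\le n,
\]
where $u_0,\dots,u_L$ is the sequence $(m+1,\alpha_n),(m+2,\alpha_n),\dots,(n,\alpha_n),(n,\alpha_n+1),\dots,(n,\beta_n)$.
\end{thm}

The shape $\lm$ has $n-m$ diagonal cells, and \eqref{eq:hyp} is void if $n-m\le2$. The ordinary skew shapes are those with $n=m$. For them the Pfaffian is a determinant, which specializes to \eqref{eq:Kim} and, for flags as above, to the row-flagged determinants for dual Grothendieck polynomials in \cite{Kim2,HJKSS}.

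Condition \eqref{eq:hyp} holds for every shape if $y=x$ and $s=t$. Denote the generating function without flags in this case by $\tgq_\lm(x;t)$.

\begin{cor}\label{cor:main}
The series $\tgq_\lm(x;t)$ is symmetric in $x$. It equals the Pfaffian in Theorem~\ref{thm:main} with $y=x$, $s=t$, $\alpha_i=0$, $\beta_i=\infty$, and with $A$ taken to be the skew-symmetric matrix given for $i<j$ by
\[
A_{ij}=q^{(i)}_{\lambda_i}q^{(j)}_{\lambda_j}+2\sum_{r=1}^{\lambda_j}(-1)^rq^{(i)}_{\lambda_i+r}q^{(j)}_{\lambda_j-r},
\qquad
\sum_{r\ge0}q^{(i)}_rz^r=\frac{S_{\lambda_i+i-1}}{S_{m+1}}\cdot\frac{T_{m+1}}{T_i}\prod_{a\ge1}\frac{1+x_az}{1-x_az}.
\]
\end{cor}

For $t=0$ this is the formula of J\'ozefiak and Pragacz. We show in Proposition~\ref{prop:gq} that $gq_\lm$ is also a specialization of $\tgq_\lm$.

One would like to have Theorem~\ref{thm:main} without \eqref{eq:hyp}, perhaps with a better choice of entries. Our second theorem shows that this is impossible. Write $\sg^N_\lm$ for $\sg_\lm^{\alpha,\beta}$ when $\alpha_i=0$ and $\beta_i=N$ for all $i$.

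\begin{thm}\label{thm:converse}
Let $n\ge3$, and let $x,y,t,s$ be sequences of complex numbers such that $\xi+\eta\ne0$ for all $\xi\in\{x_k,t_k:k\ge1\}$ and $\eta\in\{y_k,s_k:k\ge1\}$. The following are equivalent.
\begin{enumerate}
\item For every $N$ there are complex-valued functions $A_{ij}$ such that
\[
\sg^N_\lambda=\Pf\bigl(A_{ij}(\lambda_i,\lambda_j)\bigr)_{1\le i<j\le 2\lceil n/2\rceil}
\]
for all strict partitions $\lambda$ of length $n$.
\item We have $x_k-y_k=t_i-s_i$ for all $k\ge1$ and $2\le i\le n-1$.
\end{enumerate}
\end{thm}

Pfaffians for shifted tableaux are usually obtained by the method of Okada \cite{Oka} and Stembridge \cite{Ste}. One fixes the diagonal entries to get a determinant, and then sums the maximal minors of a single matrix. We carry out the first step for arbitrary parameters, by filling cells one at a time in the spirit of \cite{Kim2}. The second step does not apply directly, because our determinants are not the maximal minors of a single matrix. Their columns are indexed by the edges of a two-dimensional grid. We show that each square of this grid contributes an error term, and that \eqref{eq:hyp} makes these terms vanish.

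Section~\ref{sec:def} contains the definitions and derives \eqref{eq:Kim} from Theorem~\ref{thm:main}. The determinant for a prescribed diagonal is established in Section~\ref{sec:det}. In Section~\ref{sec:sum} we sum over the diagonal and prove Theorem~\ref{thm:main}. Section~\ref{sec:sym} treats $\tgq_\lm$, and Section~\ref{sec:conv} proves Theorem~\ref{thm:converse}. We end with an example in Section~\ref{sec:ex}.

For $\mu=\emptyset$ the Pfaffian in Corollary~\ref{cor:main} is of the type that Matsumura \cite{Mat} studied for flagged factorial $Q$-functions, using different tableaux. Separate alphabets $x$ and $y$ for shifted tableaux appear in work of Hamel and King \cite{HK}.

\section{Definitions and notation}\label{sec:def}

A \emph{strict partition} $\lambda$ is a strictly decreasing finite sequence of positive integers. Its length is $\ell(\lambda)$, and we put $\lambda_i=0$ for $i>\ell(\lambda)$. We identify $\lambda$ with its \emph{shifted diagram} $\{(i,j):1\le i\le j\le\lambda_i+i-1\}$, drawn in matrix coordinates. For $\mu\subseteq\lambda$, the \emph{shifted skew shape} $\lm$ consists of the cells of $\lambda$ not in $\mu$. We always write $m=\ell(\mu)$ and $n=\ell(\lambda)$, so the \emph{diagonal cells} of $\lm$ are $(j,j)$ for $m<j\le n$.

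The \emph{left neighbor} of $(i,j)$ is $(i,j-1)$. The \emph{lower neighbor} of $(i,j)$ is $(i+1,j)$ if $i<j$, and $(i+1,i+1)$ if $i=j$.

A \emph{reverse plane partition (RPP)} of shape $\lm$ is a filling of $\lm$ with positive integers whose rows and columns are weakly increasing. There are no RPPs of shape $\lm$ if $\mu\not\subseteq\lambda$.

\begin{defn}
Let $R$ be an RPP and let $(i,j)$ be a cell with $R(i,j)=k$. Put $\xi_{ij}=t_i$ if the lower neighbor of $(i,j)$ is a cell of $R$ with entry $k$, and $\xi_{ij}=x_k$ otherwise. Put $\eta_{ij}=s_{j-1}$ if the left neighbor is a cell of $R$ with entry $k$, and $\eta_{ij}=y_k$ otherwise. Define
\[
\wt(R)=\prod_{(i,j)\in\lm}(\xi_{ij}+\eta_{ij}),\qquad \sg^{\alpha,\beta}_\lm=\sum_R\wt(R),
\]
where the sum is over the RPPs of shape $\lm$ with $\alpha_i<R(i,j)\le\beta_i$ for all cells $(i,j)$.
\end{defn}

Figure~\ref{fig:RPP} shows an example. If $y=s=0$ and there are no diagonal cells, then $\wt(R)$ is the weight of \cite{GGL}.

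\begin{figure}
\centering
\begin{ytableau}
\none&1&1&2\\
\none&1&1&3\\
\none&\none&1
\end{ytableau}
\caption{An RPP of shifted shape $(4,3,1)/(1)$. Read row by row, its weight is $(t_1+y_1)(t_1+s_2)(x_2+y_2)\cdot(t_2+y_1)(t_2+s_2)(x_3+y_3)\cdot(x_1+y_1)$.}
\label{fig:RPP}
\end{figure}

Let $\ee_1,\dots,\ee_n$ be the standard basis of $\CC^n$. If $A$ is a skew-symmetric $n\times n$ matrix and $B$ has columns $\bb_M,\dots,\bb_1$ with $n+M$ even, then the exterior algebra definition of the Pfaffian gives
\begin{equation}\label{eq:pf}
\Pf\begin{pmatrix}A&B\\-B^T&0\end{pmatrix}
=[\ee_1\wedge\dots\wedge\ee_n]\ \ \bb_1\wedge\dots\wedge\bb_M\wedge\exp\Bigl(\sum_{i<j}A_{ij}\,\ee_i\wedge\ee_j\Bigr).
\end{equation}
For $M=n$ this is $\det(\bb_1,\dots,\bb_n)$. In Theorem~\ref{thm:main} we have $\bb_j=\sum_ih_i(j,\alpha_j)\ee_i$.

\begin{lem}\label{lem:empty}
In Theorem~\ref{thm:main}, the entries $h_i(j,\alpha_j)$ of $B$ with $i<j$ and $\lambda_i=\mu_i$ can be changed arbitrarily without changing the Pfaffian.
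\end{lem}
\begin{proof}
Let $\lambda_i=\mu_i$. For $j'\le i<i'$ we have $\lambda_{i'}<\mu_{j'}$, so $h_{i'}(j',\alpha_{j'})=0$. Hence $\bb_1\wedge\dots\wedge\bb_i$ is a multiple of $\ee_1\wedge\dots\wedge\ee_i$, and the claim follows from \eqref{eq:pf}.
\end{proof}

We now derive \eqref{eq:Kim} from Theorem~\ref{thm:main}. Given ordinary partitions $\sigma\subseteq\kappa$ with $\ell(\kappa')\le n$, put $\lambda_i=\kappa'_i+n+1-i$ and $\mu_i=\sigma'_i+n+1-i$ for $1\le i\le n$. Then $m=n$, and $\lm$ is the transpose of $\kappa/\sigma$ moved $n$ columns to the right. Set $x=t=0$, and then rename $y_k$ as $x_k$ and $s_{n+b}$ as $t_b$. This turns $\sg^N_\lm$ into $\widetilde g_{\kappa/\sigma}(x_1,\dots,x_N;t)$. If $\kappa'_i>\sigma'_j$, then $h_i(j,0)$ becomes the $(i,j)$ entry of \eqref{eq:Kim}. If $\kappa'_i\le\sigma'_j$ and $i\ge j$, both entries have degree at most $0$, and they agree. If $\kappa'_i\le\sigma'_j$ and $i<j$, then $\lambda_i=\mu_i$ and Lemma~\ref{lem:empty} applies. Letting $N\to\infty$ gives \eqref{eq:Kim}.

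From now on the parameters are complex numbers. Replacing $(x_a,y_a)$ by $(x_a+\varepsilon,y_a+\varepsilon)$ for all $a$ preserves \eqref{eq:hyp}, and both sides of Theorem~\ref{thm:main} are polynomials in $\varepsilon$. In proving that theorem we may therefore assume that
\begin{equation}\label{eq:generic}
\text{the set } Y=\{-y_1,-y_2,\dots\}\text{ contains none of the numbers } x_b,\ t_b,\ -s_b .
\end{equation}

\begin{notation}\label{not}
For $i,j\ge1$ and $k\ge0$ define the following elements of $\CC(w)$:
\[
f^k_{i,j}=\frac{\prod_{b<j}(w+s_b)}{\prod_{b<i}(w-t_b)}\prod_{a=1}^k\frac{w+y_a}{w-x_a},
\qquad p_{j,k}=\frac1{f^k_{j,j}},
\qquad \rho_i=f^{\beta_i}_{i,\lambda_i+i-1}.
\]
The function $f^k_{i,j}$ is monic of degree $j-i$. For $f\in\CC(w)$, let $[w^{-1}]f$ be the coefficient of $w^{-1}$ in the expansion of $f$ at infinity. Let $\res f$ be the sum of the residues of $f$ at the points of $\CC\setminus Y$.
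\end{notation}

We use two properties of $\res{\,\cdot\,}$, in which ``pole'' means a pole in $\CC$.
\begin{itemize}
\item[(R1)] If all poles of $f$ lie in $Y$, then $\res f=0$.
\item[(R2)] If no pole of $f$ lies in $Y$, then $\res f=[w^{-1}]f$. This is $0$ if $\deg f\le-2$, and $1$ if $f$ is monic of degree $-1$.
\end{itemize}

\begin{lem}\label{lem:entries}
Assume \eqref{eq:generic}. We have $\res{\rho_i/f^k_{j,\mu_j+j}}=h_i(j,k)$ if $k\le\beta_i$, and also if $i\le j$ and $\lambda_i+i>\mu_j+j$.
\end{lem}
\begin{proof}
If $k\le\beta_i$, use (R2) and put $z=1/w$. In the remaining case $k>\beta_i$, and $\rho_i/f^{\beta_i}_{j,\mu_j+j}$ is a polynomial. So $h_i(j,k)=h_i(j,\beta_i)=0$, and the left side vanishes by (R1).
\end{proof}

\section{Reverse plane partitions with a prescribed diagonal}\label{sec:det}

In this section we show that the RPPs with given diagonal entries are enumerated by a determinant. We do not assume \eqref{eq:hyp}.

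Let $\lambda$ and $\mu$ be strict partitions with $m\le n$; we allow $\mu\not\subseteq\lambda$. Let
\[
\alpha_1\le\dots\le\alpha_m<d_{m+1}\le\dots\le d_n,\qquad \beta_1\le\dots\le\beta_n
\]
be nonnegative integers, with all $d_j\ge1$ and with $\alpha_i\le\beta_i$ for $i\le m$. Define
\begin{equation}\label{eq:D}
D_j=\begin{cases}
1/f^{\alpha_j}_{j,\mu_j+j}&\text{if } j\le m,\\
p_{j,d_j-1}-p_{j+1,d_j-1}&\text{if } m<j<n\text{ and } d_j=d_{j+1},\\
p_{j,d_j-1}-p_{j,d_j}&\text{otherwise.}
\end{cases}
\end{equation}
Within this section we put $\alpha_j=d_j-1$ for $j>m$, so that $\alpha_1\le\dots\le\alpha_n$.

\begin{prop}\label{prop:det}
Assume \eqref{eq:generic}. Then
\[
\sum_R\wt(R)=\det\bigl(\res{\rho_iD_j}\bigr)_{1\le i,j\le n},
\]
where the sum is over the RPPs $R$ of shape $\lm$ with $\alpha_i<R(i,j)\le\beta_i$ for all cells and $R(j,j)=d_j$ for $m<j\le n$.
\end{prop}

The proof removes the smallest allowed letter $k=\alpha_1+1$. Let $r$ be the largest index with $\alpha_r=k-1$. Call a strict partition $\nu\supseteq\mu$ \emph{admissible} if $\ell(\nu)=\max(m,r)$ and $\nu_i=\mu_i$ for $i>r$. In each RPP of the proposition, the cells containing $k$ form a shape $\nu/\mu$ with $\nu$ admissible. Let $\wt_k(\nu/\mu)$ be the weight of the filling of $\nu/\mu$ by the letter $k$ alone.

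Put $g_{i,j}=1/f^k_{i,j}$ and $\varphi_{i,j}=g_{i,j}/(w-x_k)$. Then
\begin{equation}\label{eq:phi}
1/f^{k-1}_{i,j}=(w+y_k)\varphi_{i,j},\qquad
\varphi_{i+1,j}=(w-t_i)\varphi_{i,j},\qquad
\varphi_{i,j}=(w+s_j)\varphi_{i,j+1}.
\end{equation}
We compute in the exterior algebra of the complex vector space $\CC(w)$.

\begin{lem}\label{lem:peel}
Let $c>\mu_1+n$. Modulo wedge products having a factor $\varphi_{i,c}$ with $i\le r$, we have
\[
D_1\wedge\dots\wedge D_r\equiv\sum_\nu\wt_k(\nu/\mu)\;g_{1,\nu_1+1}\wedge\dots\wedge g_{r,\nu_r+r},
\]
where the sum is over the admissible $\nu$ with $\nu_1<c$.
\end{lem}
\begin{proof}
We build $\nu/\mu$ by filling cells, while rewriting the factors of the wedge product. By \eqref{eq:phi}, $D_i=(w+y_k)\varphi_{i,\mu_i+i}$ for $i\le\min(m,r)$.

\textbf{Step 1.} This step is performed only if $r>m$. In that case every admissible $\nu$ contains all cells $(i,j)$ with $i\le j\le r$, and we fill those not in $\mu$. They occupy the rows $i\le r$ with $\mu_i+i\le r$, which form an interval $i_0\le i\le r$. By \eqref{eq:phi} we have $D_r=(x_k+y_k)\varphi_{r,r}$, and $D_i=F_i(w)\varphi_{i,r}$ for $i_0\le i<r$, where
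\[
F_i(w)=\begin{cases}
(w+y_k)\prod_{b=\mu_i+i}^{r-1}(w+s_b)&\text{if } i\le m,\\[2pt]
(t_i+s_i)(w+y_k)\prod_{b=i+1}^{r-1}(w+s_b)&\text{if } i>m.
\end{cases}
\]
In both cases $\deg F_i\le r-i$. The span of $\varphi_{i+1,r},\dots,\varphi_{r,r}$ consists of the functions $F\varphi_{i,r}$, where $F$ is a polynomial with $\deg F\le r-i$ and $F(t_i)=0$. So $D_i\equiv F_i(t_i)\varphi_{i,r}$ modulo this span, and
\[
D_{i_0}\wedge\dots\wedge D_r=(x_k+y_k)\prod_{i=i_0}^{r-1}F_i(t_i)\ \ \varphi_{i_0,r}\wedge\dots\wedge\varphi_{r,r}.
\]
Every filled cell other than $(r,r)$ has a filled lower neighbor. Hence the scalar on the right is the product of the weights of the filled cells.

\textbf{Step 2.} Say that row $i\le r$ is \emph{open at $j$} if its factor is $(w+\eta)\varphi_{i,j}$, where $\eta=s_{j-1}$ if $(i,j-1)$ is filled and $\eta=y_k$ otherwise. Say that it is \emph{closed at $j$} if its factor is $g_{i,j}$. At the start, the rows treated in Step 1 are open at $r+1$, and any other row $i$ is open at $\mu_i+i$. These starting columns weakly decrease with $i$.

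We treat the columns $j\le c$ from left to right, and the rows open at $j$ from bottom to top. When we reach row $i<r$, row $i+1$ is either closed or has just received the cell $(i+1,j)$.

If $i<r$ and $(i+1,j)$ has just been filled, the factor of row $i+1$ is $\varphi_{i+1,j}=(w-t_i)\varphi_{i,j}$. We may then replace the factor of row $i$ by $(t_i+\eta)\varphi_{i,j}$, and we fill $(i,j)$. Otherwise we expand
\[
(w+\eta)\varphi_{i,j}=g_{i,j}+(x_k+\eta)\varphi_{i,j}.
\]
In the first term row $i$ is closed at $j$, and in the second we fill $(i,j)$. Whenever a cell is filled, the scalar extracted is its weight, and by \eqref{eq:phi} its row becomes open at $j+1$.

Thus row $i<r$ can close exactly when row $i+1$ is already closed. At the end, a term with an open row has a factor $\varphi_{i,c}$. The other terms correspond bijectively to the weakly decreasing sequences of closing columns, each lying between the starting column of its row and $c$. These are the sequences $(\nu_i+i)_{1\le i\le r}$ for the admissible $\nu$ with $\nu_1<c$.
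\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Both sides are $1$ if $n=0$. For $n\ge1$ we use induction on $n+\max(0,\beta_n-\alpha_1)$.

Suppose that $\beta_1\le\alpha_1$ and $\lambda_1>\mu_1$. Then the sum is empty. We have $\lambda_1\ge n$, and also $\lambda_1\ge\mu_j+j$ and $\alpha_j\ge\beta_1$ for all $j$. So all poles of $\rho_1D_j$ lie in $Y$, and the first row of the matrix vanishes by (R1).

Suppose that $\beta_1\le\alpha_1$ and $\lambda_1\le\mu_1$. Then $m\ge1$ and $\alpha_1=\beta_1$. The function $\rho_iD_1$ has no pole in $Y$ and is monic of degree $\lambda_i-\mu_1-1$. By (R2), if $\lambda_1<\mu_1$ the first column vanishes, as does the sum. If $\lambda_1=\mu_1$, the first column is $\ee_1$. In that case we delete the empty first row of the shape and shift the indices of $t$ and $s$ by one. This is permitted because the factor $(w+s_1)/(w-t_1)$ cancels in $\rho_iD_j$ for $i,j\ge2$. The induction hypothesis now applies.

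Finally suppose that $\beta_1\ge k=\alpha_1+1$. Apply Lemma~\ref{lem:peel} with $c>\lambda_1+\mu_1+n$. By (R2), $\res{\rho_j\varphi_{i,c}}=0$ for all $i,j\le n$. Hence the determinant is $\sum_\nu\wt_k(\nu/\mu)\Delta_\nu$. Here $\Delta_\nu$ is the determinant for the data in which $\mu$ is replaced by $\nu$, and $\alpha_1,\dots,\alpha_r$ are replaced by $k$. By induction, $\Delta_\nu$ is the generating function for the permitted fillings of $\lambda/\nu$ by letters greater than $k$. The admissible $\nu$ with $\nu_1\ge c$ are not contained in $\lambda$. Since the weight of an RPP is the product of the weights of its restrictions to the individual letters, the result follows.
\end{proof}

\begin{cor}\label{cor:det}
For arbitrary values of the parameters,
\[
\sg^N_\lm=\sum_{1\le d_{m+1}\le\dots\le d_n\le N}\det\bigl([w^{-1}]\rho_iD_j\bigr)_{1\le i,j\le n},
\]
where $\alpha_1=\dots=\alpha_m=0$ and $\beta_1=\dots=\beta_n=N$.
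\end{cor}
\begin{proof}
Under \eqref{eq:generic} this follows from Proposition~\ref{prop:det} and (R2). Both sides are polynomials in the parameters.
\end{proof}

\section{Summation over the diagonal}\label{sec:sum}

In this section we add up the determinants of Proposition~\ref{prop:det} and prove Theorem~\ref{thm:main}.

Consider the grid with vertices $(j,k)$ and directed edges $(j,k)\to(j+1,k)$ and $(j,k)\to(j,k+1)$. For $j>m$, the function $D_j$ is $p_u-p_v$ for an edge $u\to v$. For a directed path $\gamma=(u_0,\dots,u_L)$ put $\delta_b=p_{u_{b-1}}-p_{u_b}$ and
\[
E(\gamma)=(1+\delta_1)\wedge\dots\wedge(1+\delta_L).
\]
Let $E_r(\gamma)$ be its component of degree $r$. Induction on $L$ gives
\begin{equation}\label{eq:exp}
E(\gamma)=\Bigl(1+\sum_b\delta_b\Bigr)\wedge\exp\Bigl(\sum_{b<b'}\delta_b\wedge\delta_{b'}\Bigr)
\equiv(1+p_{u_0})\wedge\exp\Bigl(\sum_{b=1}^Lp_{u_{b-1}}\wedge p_{u_b}\Bigr),
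\end{equation}
where the congruence is modulo the ideal generated by $p_{u_L}$. The equality in \eqref{eq:exp} is a form of the minor summation formula of \cite{Oka,Ste}.

The next lemma compares the two paths around a square. Put
\begin{equation}\label{eq:Omega}
\pi_{i,k}=\frac{p_{i,k-1}}{(w+y_k)(w+s_i)},\qquad
\Omega_{i,k}=(x_k+y_k)(t_i+s_i)(x_k-y_k-t_i+s_i)\ \pi_{i,k}\wedge w\pi_{i,k}.
\end{equation}

\begin{lem}\label{lem:square}
Let $\gamma$ and $\gamma'$ be the paths from $(i,k-1)$ to $(i+1,k)$ through $(i,k)$ and through $(i+1,k-1)$, respectively. Then $E(\gamma)-E(\gamma')=\Omega_{i,k}$.
\end{lem}
\begin{proof}
The components of degrees $0$ and $1$ agree. Omitting subscripts, we have
\begin{align*}
E_2(\gamma)&=(x+y)(w+s)\pi\wedge(t+s)(w-x)\pi=(x+y)(t+s)(x+s)\ \pi\wedge w\pi,\\
E_2(\gamma')&=(t+s)(w+y)\pi\wedge(x+y)(w-t)\pi=(x+y)(t+s)(t+y)\ \pi\wedge w\pi.\qedhere
\end{align*}
\end{proof}

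Let $n>m$, and write $a=\alpha_n$ for the common lower flag of the rows $m+1,\dots,n$ in Theorem~\ref{thm:main}. For $m<j\le n$ and $k\ge a$ define
\[
W(j,k)=\sum_{a<d_{m+1}\le\dots\le d_j\le k}D_{m+1}\wedge\dots\wedge D_j,\qquad
W'(j,k)=\sum_{a<d_{m+1}\le\dots\le d_j=k+1}D_{m+1}\wedge\dots\wedge D_{j-1},
\]
where \eqref{eq:D} is used with $j$ in place of $n$. Then $W'(m+1,k)=1$. Separating the terms according to $d_j$ gives
\begin{align}
W(j,k)&=\sum_{l=a+1}^kW'(j,l-1)\wedge(p_{j,l-1}-p_{j,l}),\label{eq:rec1}\\
W'(j+1,k)&=W(j,k)+W'(j,k)\wedge(p_{j,k}-p_{j+1,k}).\label{eq:rec2}
\end{align}
Let $\gamma_{j,k}$ be the path that goes straight from $(m+1,a)$ to $(j,a)$ and then straight to $(j,k)$.

\begin{lem}\label{lem:sum}
Let $N=\beta_n$. If \eqref{eq:hyp} holds, then $W(n,N)=E_{n-m}(\gamma_{n,N})$. For $n=m+3$ and arbitrary parameters,
\begin{equation}\label{eq:three}
W(n,N)=E_3(\gamma_{n,N})+\sum_{l=a+1}^N\Omega_{n-1,l}\wedge(p_{n,l}-p_{n,N}).
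\end{equation}
\end{lem}
\begin{proof}
Assuming \eqref{eq:hyp}, we prove by induction on $j$ that, for $a\le k\le N$,
\[
W'(j,k)=E_{j-m-1}(\gamma_{j,k}),\qquad W(j,k)=E_{j-m}(\gamma_{j,k}).
\]
The first identity is clear for $j=m+1$. For each $j$ it implies the second by \eqref{eq:rec1}, because $\gamma_{j,a}$ has only $j-m-1$ edges and so $E_{j-m}(\gamma_{j,a})=0$.

If both identities hold for some $j<n$, then \eqref{eq:rec2} gives $W'(j+1,k)=E_{j-m}(\gamma)$, where $\gamma$ is $\gamma_{j,k}$ followed by the edge to $(j+1,k)$. We turn $\gamma$ into $\gamma_{j+1,k}$ by moving it across squares, whose error terms in Lemma~\ref{lem:square} are $\Omega_{j,k},\dots,\Omega_{j,a+1}$. For $j\ge m+2$ these vanish by \eqref{eq:hyp}. For $j=m+1$ they do not affect $E_1$. This completes the induction.

Without \eqref{eq:hyp}, the same argument gives both identities for $j\le m+2$, and then
\[
W'(m+3,k)=E_2(\gamma_{m+3,k})+\sum_{l=a+1}^k\Omega_{m+2,l}.
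\]
Substituting this in \eqref{eq:rec1} proves \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:generic}. Extend the linear map $\Phi(g)=\sum_i\res{\rho_ig}\ee_i$ from $\CC(w)$ to the exterior algebra.

Suppose that $n>m$. By Proposition~\ref{prop:det} and Lemma~\ref{lem:sum}, $\sg^{\alpha,\beta}_\lm$ is the coefficient of $\ee_1\wedge\dots\wedge\ee_n$ in
\[
\Phi(D_1)\wedge\dots\wedge\Phi(D_m)\wedge\Phi(E(\gamma_{n,\beta_n})).
\]
The path $\gamma_{n,\beta_n}$ is the sequence $u_0,\dots,u_L$ of the theorem. Each of its vertices $(j,k)$ satisfies $k\le\beta_i$ for all $i>j$, and $\lambda_i+i>n\ge\mu_j+j$ for all $i$. Hence Lemma~\ref{lem:entries} gives $\Phi(p_{u_b})=\sum_ih_i(u_b)\ee_i$. Moreover $\Phi(p_{u_L})=0$ by (R1). Therefore \eqref{eq:exp} yields
\[
\Phi(E(\gamma_{n,\beta_n}))=(1+\bb_{m+1})\wedge\exp\Bigl(\sum_{i<j}A_{ij}\,\ee_i\wedge\ee_j\Bigr).
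\]
Taking the component of degree $n-m$ and using \eqref{eq:pf}, we obtain the theorem with $\Phi(D_j)$ in place of $\bb_j$ for $j\le m$. If $n=m$, the same statement is Proposition~\ref{prop:det} itself.

By Lemma~\ref{lem:entries}, the $i$th coordinates of $\Phi(D_j)$ and $\bb_j$ can differ only if $i<j$ and $\lambda_i+i\le\mu_j+j$. Since $\mu_j+j\le\mu_i+i$, this forces $\lambda_i=\mu_i$. Lemma~\ref{lem:empty} completes the proof.
\end{proof}

\section{The symmetric case}\label{sec:sym}

In this section we prove Corollary~\ref{cor:main} and relate $\tgq_\lm$ to $gq_\lm$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If an RPP contains the letter $k$, then the leftmost $k$ in the lowest row containing $k$ has weight $2x_k$. So $\tgq_\lm$ is a well-defined power series, and setting $x_k=0$ for $k>N$ gives $\sg^N_\lm$. It suffices to prove the formula in $N$ variables; symmetry then follows. If $n=m$, the Pfaffian does not depend on $A$, so assume $n>m$.

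For $\phi,\psi\in\CC(w)$, expanded at infinity, define
\[
\{\phi,\psi\}=[v^{-1}w^{-1}]\ \phi(v)\psi(w)\frac{w-v}{w+v},\qquad\text{where}\quad\frac{w-v}{w+v}=1+2\sum_{r\ge1}(-v/w)^r.
\]
The entry in the corollary is $\{\rho_ip_{u_0},\rho_jp_{u_0}\}$. Since $y=x$ and $s=t$, each ratio $\theta=p_{u_b}/p_{u_{b-1}}$ has the form $(w-c)/(w+c)$. Such a function satisfies
\[
\frac{w-v}{w+v}\bigl(1-\theta(v)\theta(w)\bigr)=\theta(w)-\theta(v).
\]
Hence
\[
\{\rho_ip_{u_{b-1}},\rho_jp_{u_{b-1}}\}-\{\rho_ip_{u_b},\rho_jp_{u_b}\}=h_i(u_{b-1})h_j(u_b)-h_i(u_b)h_j(u_{b-1}).
\]
Sum over $b$. The term $\{\rho_ip_{u_L},\rho_jp_{u_L}\}$ vanishes because $\rho_ip_{u_L}$ is a polynomial. So the two expressions for $A_{ij}$ agree.
\end{proof}

We recall the formula of Lewis and Marberg \cite{LM}, writing their $K$-theoretic parameter as $-2\tau$. It states that $gq_\lm(X_1,X_2,\dots)$ is a sum over the fillings of $\lm$ by $1'<1<2'<2<\cdots$ with weakly increasing rows and columns. A filling contributes $(2\tau)^{|\lm|-\sum c_k}\prod_kX_k^{c_k}$, where $c_k$ is the number of rows containing $k'$ plus the number of columns containing $k$.

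\begin{prop}\label{prop:gq}
For strict partitions $\mu\subseteq\lambda$,
\[
gq_\lm(X_1,\dots,X_N)=\tgq_\lm(\tau,X_1-\tau,\dots,\tau,X_N-\tau;\ \tau,\tau,\dots).
\]
\end{prop}
\begin{proof}
We may assume that $\tau$ and the $X_k$ are nonzero. Set all $t_i$ and $s_j$ equal to $\tau$, and call the letters $2k-1$ and $2k$ by the names $k'$ and $k$. We compare two assignments of pairs $(x,y)$ to the letters:
\[
\text{(I)}\quad k'\mapsto(\tau,X_k-\tau),\quad k\mapsto(X_k-\tau,\tau);
\qquad
\text{(II)}\quad k'\mapsto(\tau,\tau),\quad k\mapsto(X_k-\tau,X_k-\tau).
\]
Assignment (II) gives the right side. Assignment (I) gives the left side, once we multiply by $X_k/2\tau$ for each $j$ such that the entries at $(j,j)$ and $(j+1,j+1)$ are both the unprimed letter $k$. We absorb this factor into $D_j$.

The two assignments have the same $\rho_i$, the same $D_1,\dots,D_m$, and the same $p_{j,2k}$. In Corollary~\ref{cor:det}, group the terms according to the diagonal entries with primes ignored. Suppose that the rows with diagonal entry $k'$ or $k$ are $j_0,\dots,j_0+r-1$. It suffices to show that the sum of $D_{j_0}\wedge\dots\wedge D_{j_0+r-1}$ over the number $i\in\{0,\dots,r\}$ of primed entries is the same for (I) and (II).

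Put $\zeta=(w-\tau)/(w+\tau)$, $\kappa=2\tau/X_k-1$, and
\[
a_j=\frac{X_k\,\zeta^j\,p_{j_0,2k-2}}{w+X_k-\tau},\qquad
a'_j=\zeta^j(1-\zeta)\,p_{j_0,2k-2}=a_j+\kappa a_{j+1}\quad(j<r),\qquad a'_r=(1-\kappa)a_r.
\]
For (I), the primed rows give $a'_0\wedge\dots\wedge a'_{i-2}\wedge a_{i-1}=a_0\wedge\dots\wedge a_{i-1}$, and the unprimed rows give $a_{i+1}\wedge\dots\wedge a_r$. The sum over $i$ is $(a_0+a_1)\wedge\dots\wedge(a_{r-1}+a_r)$. For (II), the rows give $a'_0\wedge\dots\wedge a'_{i-1}\wedge a'_{i+1}\wedge\dots\wedge a'_r$, with sum $(a'_0+a'_1)\wedge\dots\wedge(a'_{r-1}+a'_r)$. The two sums agree, because $a'_{r-1}+a'_r=a_{r-1}+a_r$ and $a'_j+a'_{j+1}=(a_j+a_{j+1})+\kappa(a_{j+1}+a_{j+2})$ for $j\le r-2$.
\end{proof}

\section{Necessity of the relation}\label{sec:conv}

In this section we prove Theorem~\ref{thm:converse}. The implication $(2)\Rightarrow(1)$ is a case of Theorem~\ref{thm:main}. So we assume (1) and fix $i$ with $2\le i\le n-1$. We first reduce the problem to a trilinear form, and then isolate one error term of \eqref{eq:three}.

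Let $Z=\{x_k,t_k:k\ge1\}$, and let $\OO$ be the ring of rational functions with no pole in $Z$. By assumption all $w+y_k$ and $w+s_k$ are units of $\OO$. In particular $p_{j,k}\in\OO$. We regard $g\in\OO$ as a linear form on $\CC(w)$, and write $g[v]$ for the sum of the residues of $gv$ at the points of $Z$. Put
\[
V(j,k)=p_{j,k}^{-1}\OO .
\]
These spaces increase with $j$ and $k$, and $\dim V(j,k)/\OO=j+k-1$. A form $g\in\OO$ vanishes on $V(j,k)$ if and only if $g\in p_{j,k}\OO$.

The \emph{edge vector} of an edge $u\to u'$ is $v=p_u^{-1}/(w-\xi)$, where $\xi=x_k$ for the edge $(j,k-1)\to(j,k)$, and $\xi=t_j$ for the edge $(j,k)\to(j+1,k)$. It lies in $V(u')$, and in the componentwise order on vertices we have
\begin{equation}\label{eq:edge}
p_{u''}[v]=1\quad\text{for } u''\le u,\qquad p_{u''}[v]=0\quad\text{for } u''\ge u'.
\end{equation}
For $a\le b$ define the alternating multilinear form
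\[
L^N_{a,b}=\sum_{1\le d_a\le\dots\le d_b\le N}D_a\wedge\dots\wedge D_b,
\]
where \eqref{eq:D} is used with $m=a-1$ and $n=b$.

\begin{lem}\label{lem:reduce}
Let $a<b$.
\begin{enumerate}
\item If $v$ is the edge vector of $(a,0)\to(a+1,0)$, then $L^N_{a,b}(v,\cdot,\dots,\cdot)=L^N_{a+1,b}$.
\item If $v$ is the edge vector of $(b,N-1)\to(b,N)$, then $L^N_{a,b}(\cdot,\dots,\cdot,v)=L^{N-1}_{a,b-1}$ on $V(b-1,N-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{eq:edge}. In (1), $D_j[v]=0$ for $j>a$. For fixed $d_{a+1}$, the sum of $D_a$ over $d_a$ is $p_{a,0}-p_{a+1,d_{a+1}-1}$, which takes the value $1$ at $v$.

In (2), if $d_b<N$, then all $D_j$ vanish at $v$. If $d_b=N$, then $D_b[v]=1$ and $D_b$ vanishes on $V(b-1,N-1)$. If also $d_{b-1}=N$, then $D_{b-1}$ vanishes on this space too. The remaining terms are those of $L^{N-1}_{a,b-1}$.
\end{proof}

\begin{lem}\label{lem:slice}
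For every $N$ there are linear forms $a_1,a_2,a_3$ and bilinear forms $a_{12},a_{13},a_{23}$ such that, on $V(1,N)\times V(i,N)\times V(i,N)$,
\begin{equation}\label{eq:slice}
L^N_{i-1,i+1}(v_1,v_2,v_3)=a_1(v_1)a_{23}(v_2,v_3)-a_2(v_2)a_{13}(v_1,v_3)+a_3(v_3)a_{12}(v_1,v_2).
\end{equation}
\end{lem}
\begin{proof}
Let $N'=N+n-i-1$, and apply Corollary~\ref{cor:det} with $N'$ letters and $\mu=\emptyset$. All poles of the functions $\rho_jD_{j'}$ there lie in $Z$, so $\sg^{N'}_\lambda=L^{N'}_{1,n}(\rho_1,\dots,\rho_n)$. This value depends only on the classes of the $\rho_j$ in $V(j,N')/\OO$.

As $\lambda_j$ runs over $j+N'-1$ consecutive positive integers, the functions $\rho_j$ are a fixed generator of the $\OO$-module $V(j,N')$ times monic polynomials of degrees $0,1,\dots,j+N'-2$. Hence they form a basis of $V(j,N')/\OO$. Choose such intervals so that $\lambda_1>\dots>\lambda_n$ always holds, and extend the functions $A_{jj'}$ from these bases by linearity. Then $L^{N'}_{1,n}$ on $\prod_jV(j,N')$ is a Pfaffian whose $(j,j')$ entry is bilinear in the $j$th and $j'$th arguments. For odd $n$, the $(j,n+1)$ entry is linear in the $j$th argument.

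For $2\le j\le i-1$, fix the $j$th argument to be the edge vector of $(j-1,0)\to(j,0)$. For $i+2\le j\le n$, fix it to be the edge vector of $(j,N+j-i-2)\to(j,N+j-i-1)$. By Lemma~\ref{lem:reduce}, what remains is $\pm L^N_{i-1,i+1}$, in the arguments at positions $1$, $i$, $i+1$, taken from the stated spaces.

The other indices of the Pfaffian carry a constant skew-symmetric matrix of odd order. After a congruence, this matrix is the direct sum of an invertible matrix and a zero matrix of odd order $e$. Taking the Schur complement of the invertible part leaves a constant times $\Pf\left(\begin{smallmatrix}A'&B'\\-B'^T&0\end{smallmatrix}\right)$. Here $A'$ is $3\times3$ with $A'_{jj'}$ bilinear in $v_j$ and $v_{j'}$, and $B'$ is $3\times e$ with row $j$ linear in $v_j$. For $e=1$ this has the form \eqref{eq:slice}. For $e=3$ it is a multiple of $\det B'$, which takes that form when expanded along a column. For $e>3$ it is zero.
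\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $x_k-y_k\ne t_i-s_i$ for some $k$, and let $l$ be the least such $k$. Abbreviate $p=p_{i-1,0}$, $p'_k=p_{i+1,k}$, $\pi_k=\pi_{i,k}$, and put $\psi=(w-x_l)(w-x_{l+1})\pi_l$.

The rational functions $p$ and $\psi$ are linearly independent, since $\psi/p$ vanishes at $x_l$. The number of zeros of a nonzero linear combination of them is bounded. So we can fix $K\ge l+1$ such that no such combination lies in $p_{1,K}\OO$. Then $p$ and $\psi$ are linearly independent as forms on $V(1,K)$. Take $N>2K+2i+7$.

We have $p'_k=(w-x_k)(w-t_i)\pi_k$, and $p'_N$ vanishes on $V(i+1,N)$. On this space, \eqref{eq:three} and \eqref{eq:exp} therefore give
\begin{equation}\label{eq:L}
L^N_{i-1,i+1}=p\wedge Q+\sum_{k=l}^Nc_k\,\Xi_k,\qquad \Xi_k=\pi_k\wedge w\pi_k\wedge w^2\pi_k,
\end{equation}
where $c_k$ is the scalar factor in \eqref{eq:Omega}, so that $c_l\ne0$, and
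\[
Q=(p-p'_0)\wedge p_{i,0}+\sum_{k=1}^{N-1}p'_{k-1}\wedge p'_k.
\]
By \eqref{eq:edge}, the forms $p'_0,\dots,p'_{N-1}$ are linearly independent on $V(i+1,N)$. So the last sum has rank at least $N-1$ there. As $V(1,N)$ has codimension $i$ in $V(i+1,N)$, the rank of $Q$ on $V(1,N)$ is at least $N-2i-3>2K+4$.

Put $U_1=V(1,K)$ and $U_2=U_3=V(i,K)$, and let $a_j$ be as in Lemma~\ref{lem:slice}.

\textbf{Claim:} For $j=1,2,3$, the forms $a_j$ and $p$ have the same kernel in $U_j$.

Let $v\in U_j$ satisfy $a_j(v)=0$, and insert $v$ as the $j$th argument of $L^N_{i-1,i+1}$. By \eqref{eq:slice}, the resulting bilinear form has rank at most $2$ on $V(1,N)$. The factors of $\Xi_k$ vanish at $v$ for $k>K$. So by \eqref{eq:L} the same bilinear form is $\pm p[v]\,Q$ plus at most $K+1$ forms of rank at most $2$. Hence $p[v]\,Q$ has rank at most $2K+4$, which forces $p[v]=0$. Since $p$ is nonzero on $U_j$ and $\ker a_j$ has codimension at most one, the claim follows.

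Choose $v_1\in U_1$ with $p[v_1]=0$ and $\psi[v_1]\ne0$. Let $b_0$ be the edge vector of $(i-1,0)\to(i,0)$, and let $b_k$ be that of $(i,k-1)\to(i,k)$ for $k\ge1$. Put $v_2=b_l-b_0$ and $v_3=b_{l+1}-b_0$. By \eqref{eq:edge}, $p[v_2]=p[v_3]=0$. The claim and \eqref{eq:slice} give $L^N_{i-1,i+1}(v_1,v_2,v_3)=0$.

We now evaluate \eqref{eq:L} at $(v_1,v_2,v_3)$. The term $p\wedge Q$ contributes nothing. For $k>l$, the factors of $\Xi_k$ lie in $p_{i,l}\OO$, so their restrictions to $V(i,l+1)$ span a space of dimension at most one. As $v_2,v_3\in V(i,l+1)$, these terms vanish too. Finally,
\[
\Xi_l=\pi_l\wedge(w-x_l)\pi_l\wedge\psi .
\]
The form $\psi$ vanishes at $v_2$ and $v_3$, the form $(w-x_l)\pi_l$ vanishes at $v_2$, and
\[
\pi_l[v_2]=\frac1{(x_l+y_l)(x_l+s_i)},\qquad \bigl((w-x_l)\pi_l\bigr)[v_3]=\frac1{x_{l+1}+s_i}.
\]
Thus $L^N_{i-1,i+1}(v_1,v_2,v_3)=c_l\,\Xi_l(v_1,v_2,v_3)\ne0$, a contradiction.
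\end{proof}

\section{An example of the Pfaffian formula}\label{sec:ex}

In this section we work out a small case in which \eqref{eq:hyp} is not void.

Let $\lambda=(3,2,1)$ and $\mu=\emptyset$, with letters $1$ and $2$. Take $y=s=0$, $x_1=x_2=t_1=1$, and $t_2=t$. Condition \eqref{eq:hyp} reads $t(1-t)=0$.

An RPP is determined by the shape $\nu$ occupied by its $1$'s. Its weight is $t^2$ for $\nu=\emptyset,(1),(2),(3),(3,2,1)$; it is $t$ for $\nu=(2,1),(3,1)$; and it is $1$ for $\nu=(3,2)$. Hence $\sg^2_\lambda=1+2t+5t^2$.

By \eqref{eq:h}, the values $h_i(u_b)$ are
\[
\begin{array}{c|ccccc}
u_b&(1,0)&(2,0)&(3,0)&(3,1)&(3,2)\\\hline
h_1&4&1&1-t&0&0\\
h_2&6&3&3-2t&1-t&0\\
h_3&3+t&2+t&2&1&0
\end{array}
\]
so that $A_{12}=7-t+t^2$, $A_{13}=6+3t+t^2$, and $A_{23}=4+4t+2t^2$. The matrix $B$ is the first column of the table. The Pfaffian in Theorem~\ref{thm:main} is
\[
(3+t)A_{12}-6A_{13}+4A_{23}=1+2t+4t^2+t^3=\sg^2_\lambda-t^2(1-t).
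\]
It equals $\sg^2_\lambda$ exactly when \eqref{eq:hyp} holds.

\end{document}
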